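\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage[top=2.7cm,bottom=2.7cm]{geometry}
\usepackage{paralist}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\usepackage[abbrev]{amsrefs}

\newtheorem{propoIntro}{Proposition}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemme}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\mean}[1]{\bigl\langle#1\bigr\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sset}{\mathbb{S}}

\title[Obstruction to density in intrinsic Sobolev spaces]
  {Oscillation along geodesics and the obstruction to density
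  in intrinsic Sobolev spaces between manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Convent and Van Schaftingen that,
for $kp<\dim M$, smooth maps can be dense in the intrinsic Sobolev space
$\dot{W}^{k,p}(M,N)$ only if $\pi_{\lfloor kp\rfloor}(N)\simeq\{0\}$.
We obtain it by averaging an elementary inequality for curves over the
geodesics of $M$.
One argument covers every order $k\ge 2$ and both integer and noninteger
values of $kp$.
It needs no Sobolev inequality, no compactness theorem and no assumption
on the derivatives of order $1,\dotsc,k-1$.
\end{abstract}

\maketitle

\tableofcontents

%***************************
\section{Introduction}

A map $u$ between Riemannian manifolds $M$ and $N$ has two kinds of
derivatives of order $k\ge2$: the \emph{extrinsic} derivative, computed
through an embedding of $N$ into a Euclidean space, and the
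\emph{covariant} derivative $D^k_Ku$, computed from the Levi-Civita
connections.
Each of them gives rise to a Sobolev space of maps, in which one can ask
whether smooth maps are dense.

For the extrinsic space on a ball of dimension $m>kp$, with $N$ compact,
strong density is equivalent to $\pi_{\floor{kp}}(N)\simeq\{0\}$.
This is due to F.~Bethuel when $k=1$~\cite{bethuel} (see
also~\cite{hl}), and to P.~Bousquet, A.~C.~Ponce and J.~Van Schaftingen
when $k\ge2$~\cite{bpvs}.
The necessity of the condition reduces to the first-order case, because the
\emph{Gagliardo--Nirenberg inequality}~\citelist{\cite{gagliardo}\cite{nirenberg}}
controls the first derivative in $L^{kp}$ (see~\cite{screening}*{chapter 1}).

A.~Convent and J.~Van Schaftingen introduced the \emph{intrinsic space}
$\dot W^{k,p}(M,N)$ of $k$ times colocally weakly differentiable maps with
$\abs{D^k_Ku}\in L^p(M)$~\cite{cvs}*{definition 3.3}.
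They showed that the Gagliardo--Nirenberg inequality fails there, and that
the topological obstruction to density nevertheless persists.
The purpose of this note is to give a simpler proof of this theorem, in the
following form.

\begin{propoIntro}\label{main}
Let $M$ be a smooth Riemannian manifold of dimension $m$, possibly with
boundary, and let $N$ be a smooth connected compact Riemannian manifold
without boundary.
Let $k\ge2$ and $p\in[1,+\infty)$ satisfy $kp<m$.
Assume that every $u\in\dot W^{k,p}(M,N)$ is the limit, almost everywhere
or locally in measure, of a sequence $(u_\ell)_{\ell\in\N}$ in
$C^\infty(M,N)$ such that
\begin{enumerate}[(i)]
\item\label{bounded}
$(\abs{D^k_Ku_\ell})_{\ell\in\N}$ is bounded in $L^p(M)$, if $kp\notin\N$,
\item\label{strong}
$(\abs{D^k_Ku_\ell})_{\ell\in\N}$ converges in $L^p(M)$, if $kp\in\N$.
\end{enumerate}
Then $\pi_{\floor{kp}}(N)\simeq\{0\}$.
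\end{propoIntro}

This contains the three versions of the theorem stated
in~\cite{cvs}*{propositions 3, 5.7 and 5.10}.
The first of them concerns the ball and $k=2$.
The other two assume in addition that $M$ is compact and that the iterated
tangent maps $T^{k-1}u_\ell$ in case~(\ref{bounded}), or $T^ku_\ell$ in
case~(\ref{strong}), converge locally in measure.
The results of~\cite{cvs} on the chain rule and on the comparison with the
extrinsic spaces are neither used nor reproved here.

\bigbreak

The proof in~\cite{cvs} is written for $k=2$ and recovers a control of the
first derivative on almost every sphere of dimension $\floor{2p}$, along
subsequences.
A Kato inequality and a Poincar\'e--Sobolev inequality give a bound in
$L^{2p}$.
When $2p\in\N$, this bound is improved to strong convergence by means of a
closure theorem, the Rellich--Kondrashov theorem and the Sobolev embedding.
The two cases are then settled by two theorems of B.~White on homotopy
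classes of Sobolev maps~\citelist{\cite{white86}\cite{white88}}.
For $k\ge3$, a recursion through the intermediate derivatives is indicated.

We estimate instead the \emph{oscillation} of the maps, which is all that a
homotopy requires.
If $N\subset\R^\nu$, then every curve $\gamma\colon[0,1]\to N$ satisfies,
for $b\in\R^\nu$ and $s\in[0,1]$,
\[
\abs{\gamma(s)-\gamma(0)}
\le C\int_{1/2}^1\abs{\gamma(t)-b}\,dt
+Cs\int_0^1t^{k-2}\abs{\nabla^{k-1}\gamma'(t)}\,dt
\]
(lemma~\ref{curves}).
Geodesics run at high speed, which defeat the Gagliardo--Nirenberg
inequality, do no harm here, since the left-hand side never exceeds the
diameter of $N$.
An average over the geodesics of $M$ turns this inequality into a bound on
the mean oscillation of a smooth map (proposition~\ref{oscillation}).
The homotopy is then written down for a single map $u_\ell$ on a single
sphere (proposition~\ref{obstruction}).
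Apart from calculus and basic Riemannian geometry, we only use Nash's
embedding theorem and the weak-type maximal inequality~\eqref{maximal}.

\bigbreak

Several ingredients come from earlier work.
The test maps $f(z'/\abs{z'})$ go back to R.~Schoen and
K.~Uhlenbeck~\cite{su} and to F.~Bethuel and X.~Zheng~\cite{bz}; the idea
of placing their singular set along a sphere is taken from the proof
of~\cite{cvs}*{proposition 5.7}.
Homotopies obtained by averaging and projecting are due to Schoen and
Uhlenbeck~\cite{su} and to H.~Brezis and L.~Nirenberg~\cite{bn}.
The closest relative of proposition~\ref{obstruction} is the work of
Van Schaftingen on \emph{equi-integrable} sequences in extrinsic
spaces~\cite{equi}, which extends a result of F.~Hang~\cite{hang} and
combines these homotopies with the same truncation of the derivative; it
proceeds through first-order estimates on skeletons.
Parallel frames are a classical way to transfer linear inequalities to
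vector fields along a curve (see for instance~\cite{bmm}), and Taylor's
formula is averaged here as in Sobolev's integral representation.
Our contribution is the inequality for curves and the resulting direct
passage from $D^k_K$ to the mean oscillation.

\numberwithin{equation}{section}

%***************************
\section{Oscillation of smooth maps}

\subsection{Geometric preliminaries}

Throughout, $M$, $N$ and $k$ are as in proposition~\ref{main}.
By Nash's theorem~\cite{nash}, we can regard $N$ as a smooth submanifold of
some $\R^\nu$ with the induced metric.
Its second fundamental form $A$ is bounded, and the ordinary and covariant
derivatives of a vector field $Y$ tangent to $N$ along a curve $\gamma$ are
related by
\begin{equation}\label{gauss}
Y'=\nabla Y+A[\gamma',Y].
\end{equation}
For $v\in C^\infty(M,N)$, the tensor $D^1_Kv$ is the differential of $v$,
and $D^{j+1}_Kv$ is the covariant derivative of $D^j_Kv$.
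If $c$ is a geodesic of $M$, then $c'$ is parallel, and therefore
\begin{equation}\label{geodesic}
\nabla^{k-1}(v\circ c)'=D^k_Kv(c)[c',\dotsc,c'].
\end{equation}

We write $B_r(x)$ for geodesic balls and $\fint$ for averages.
Given a compact subset $Z$ of the interior of $M$, we fix $\rho_Z>0$ so
small that, for every $y$ with $\dist(y,Z)\le3\rho_Z$, the map $\exp_y$ is
a diffeomorphism from the ball of radius $3\rho_Z$ in $T_yM$ onto
$B_{3\rho_Z}(y)$, with Jacobian between $1/2$ and $2$.
For such $y$ and for $s\le3\rho_Z$, the volume of $B_s(y)$ is then
comparable to $s^m$, and the average of a nonnegative function on $B_s(y)$
is comparable to its Euclidean average in normal coordinates at $y$.
Constants denoted by $C$ or $C_i$ depend only on $k$, $M$, $N$, $Z$ and the
charts that have been fixed, unless otherwise stated; the value of $C$ may
change from line to line.

\subsection{Mean oscillation and covariant derivatives}

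The following estimate is the analytical core of the proof.

\begin{propo}\label{oscillation}
Let $Z$ be a compact subset of the interior of $M$.
If $v\in C^\infty(M,N)$, $x\in Z$, $b\in\R^\nu$ and $0<r\le\rho\le\rho_Z$,
then
\[
\fint_{B_r(x)}\fint_{B_r(x)}\abs{v(z)-v(y)}\,dz\,dy
\le C\fint_{B_{3\rho}(x)}\abs{v-b}
+C\sup_{0<s\le3\rho}s^k\fint_{B_s(x)}\abs{D^k_Kv}.
\]
\end{propo}

We begin with its counterpart for curves.

\begin{lemme}\label{curves}
Let $\gamma\in C^\infty([0,1],N)$ and $b\in\R^\nu$, and set
\[
\alpha=\int_{1/2}^1\abs{\gamma(t)-b}\,dt,\qquad
\beta=\int_0^1t^{k-2}\abs{\nabla^{k-1}\gamma'(t)}\,dt.
\]
Then $\abs{\gamma(s)-\gamma(0)}\le C(\alpha+s\beta)$ for every $s\in[0,1]$.
\end{lemme}

\begin{proof}
In a parallel orthonormal frame along $\gamma$, the operator $\nabla$ is
the ordinary derivative of the components.
Let $Y$ be the vector field along $\gamma$ whose components are the Taylor
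polynomials of order $k-2$, at the point $1$, of the components of
$\gamma'$.
By Taylor's formula, for every $s\in[0,1]$,
\[
\abs{\gamma'(s)-Y(s)}
\le\int_s^1(t-s)^{k-2}\abs{\nabla^{k-1}\gamma'(t)}\,dt\le\beta.
\]
Hence, if $\Lambda=\max_{[0,1]}\abs{Y}$ and $L=\Lambda+\beta$, we have
$\abs{\gamma'}\le L$.
Let $\varphi(t)=(2t-1)(1-t)$.
Since the polynomials of degree at most $k-2$ form a finite-dimensional
space,
\[
\max_{[0,1]}\abs{\nabla Y}\le C\Lambda
\qquad\text{and}\qquad
\Lambda^2\le C\int_{1/2}^1\varphi\abs{Y}^2.
\]
The first inequality and~\eqref{gauss} give
$\abs{(\varphi Y)'}\le C\Lambda(1+L)$.
As $\varphi(1/2)=\varphi(1)=0$, an integration by parts in $\R^\nu$ yields
\[
\int_{1/2}^1\varphi\abs{Y}^2
=\int_{1/2}^1\varphi Y\cdot(Y-\gamma')
-\int_{1/2}^1(\varphi Y)'\cdot(\gamma-b)
\le\Lambda\beta+C\Lambda(1+L)\alpha.
\]
Thus $\Lambda\le C\beta+C(1+L)\alpha$, and so
\[
L\le C_1(\alpha+\beta+\alpha L).
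\]
If $C_1\alpha\le1/2$, the last term can be absorbed, and
$\abs{\gamma(s)-\gamma(0)}\le sL\le2C_1(\alpha+s\beta)$.
Otherwise, $\abs{\gamma(s)-\gamma(0)}\le\diam N\le2C_1(\diam N)\,\alpha$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{oscillation}]
We consider the geodesics $c(t)=\exp_y(te)$, where $y\in B_r(x)$,
$e\in T_yM$ and $\abs e<2$.
Lemma~\ref{curves}, applied to $\gamma(t)=v(c(\rho t))$ and $s=r/\rho$,
gives in view of~\eqref{geodesic}
\begin{equation}\label{oneGeodesic}
\abs{v(c(r))-v(y)}
\le C\fint_{\rho/2}^{\rho}\abs{v(c(t))-b}\,dt
+Cr\int_0^\rho t^{k-2}\abs{D^k_Kv(c(t))}\,dt.
\end{equation}
We denote by
$\mean{\,\cdot\,}=\fint_{B_r(x)}\fint_{\abs e<2}\,\cdot\;de\,dy$
the average over these geodesics.
For every continuous function $F\ge0$ on $M$ and every $t\in(0,\rho]$, we
have by Fubini's theorem
\begin{equation}\label{fubini}
\begin{split}
\mean{F(c(t))}
&\le\frac{C}{(rt)^m}\int_{B_r(x)}\int_{B_{2t}(y)}F(z)\,dz\,dy\\
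&=\frac{C}{(rt)^m}\int_{B_{r+2t}(x)}
\vol\bigl(B_r(x)\cap B_{2t}(z)\bigr)F(z)\,dz
\le C\fint_{B_{r+2t}(x)}F,
\end{split}
\end{equation}
because the intersection has volume at most $C\min(r,t)^m$ and
$\min(r,t)/(rt)\le3/(r+2t)$.

We now average~\eqref{oneGeodesic}.
On the left-hand side, since $B_r(x)\subseteq B_{2r}(y)$,
\[
\fint_{B_r(x)}\fint_{B_r(x)}\abs{v(z)-v(y)}\,dz\,dy
\le C\mean{\abs{v(c(r))-v(y)}}.
\]
In the first term on the right-hand side we have $\rho\le r+2t\le3\rho$, so
by~\eqref{fubini} its average is at most $C\fint_{B_{3\rho}(x)}\abs{v-b}$.
If $\sigma$ denotes the supremum in the statement, then by~\eqref{fubini}
the average of the second term is at most
\[
C\sigma r\int_0^\rho\frac{t^{k-2}}{(r+2t)^k}\,dt
\le C\sigma r\int_0^\infty\frac{dt}{(r+t)^2}=C\sigma.\qedhere
\]
\end{proof}

%***************************
\section{Obstruction to the density of smooth maps}

\subsection{Sequences of smooth maps near a singularity}

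In this part, $d$ is an integer such that $k\le d<m$, and
$f\in C^\infty(\Sset^d,N)$.

\begin{de}
A measurable map $u\colon M\to N$ has a \emph{singularity of type $f$}
whenever some interior point of $M$ is the origin of smooth local
coordinates $z=(z',z'')\in\R^{d+1}\times\R^{m-d-1}$ in which
$u=f(z'/\abs{z'})$ for $z'\ne0$.
\end{de}

Smooth maps can approach such a singularity, when $f$ is topologically
nontrivial, only if their derivatives of order $k$ concentrate in
$L^{d/k}$.

\begin{propo}\label{obstruction}
Let $u\colon M\to N$ have a singularity of type $f$.
If a sequence $(u_\ell)_{\ell\in\N}$ in $C^\infty(M,N)$ converges to $u$
locally in measure, and if
\begin{equation}\label{equi}
\lim_{\lambda\to\infty}\limsup_{\ell\to\infty}\,
\norm{(\abs{D^k_Ku_\ell}-\lambda)_+}_{L^{d/k}(M)}=0,
\end{equation}
then $f$ is homotopic to a constant.
\end{propo}

We shall select a sphere with the \emph{Hardy--Littlewood
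inequality}~\cite{rudin}*{theorem 7.4}: for every finite Borel measure
$\mu\ge0$ on $\R^n$ and every $\tau>0$,
\begin{equation}\label{maximal}
\mathcal{L}^n\Bigl(\Bigl\{a\in\R^n:
\sup_{s>0}\frac{\mu(B_s(a))}{\mathcal{L}^n(B_s(a))}>\tau\Bigr\}\Bigr)
\le\frac{3^n\mu(\R^n)}{\tau}.
\end{equation}

\begin{proof}[Proof of proposition~\ref{obstruction}]
After a dilation, the range of the coordinates contains the ball
$\{\abs z<4\}$.
We set
\[
V=\{\abs z<3\},\qquad
Z=\{1\le\abs{z'}\le2,\ \abs{z''}\le1\}\subset V,\qquad
\psi(z)=(\abs{z'},z'')\in\R^{m-d}.
\]
The map $\psi$ is Lipschitz-continuous on $V$, and $\psi(Z)$ has positive
Lebesgue measure.

\emph{Choice of a map.}
Let $\varepsilon>0$.
We first take $\lambda>0$ for which the upper limit in~\eqref{equi} is less
than $\varepsilon$.
Since $u$ is continuous near $Z$, we can next take $\rho\in(0,\rho_Z]$ such
that $\lambda(3\rho)^k\le\varepsilon$ and such that, for every $x\in Z$,
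the ball $B_{3\rho}(x)$ lies in $V$ and $\abs{u-u(x)}\le\varepsilon$ on it.
Finally, $u_\ell\to u$ in $L^1(V,\R^\nu)$ because $N$ is bounded.
For $\ell$ large enough, the map $v=u_\ell$ and the function
$h=(\abs{D^k_Kv}-\lambda)_+$ therefore satisfy
\begin{equation}\label{choice}
\int_Vh^{d/k}\le\varepsilon^{d/k}
\qquad\text{and}\qquad
\fint_{B_{3\rho}(x)}\abs{v-u(x)}\le2\varepsilon
\quad\text{for every }x\in Z.
\end{equation}

\emph{Choice of a sphere.}
We apply~\eqref{maximal} to the measure
$\mu(E)=\int_{V\cap\psi^{-1}(E)}h^{d/k}$ on $\R^{m-d}$, taking for $\tau$ a
large fixed multiple of $\varepsilon^{d/k}$.
This provides a point $a\in\psi(Z)$ such that
$\mu(B_s(a))\le C\varepsilon^{d/k}s^{m-d}$ for every $s>0$.
Let $S=\psi^{-1}(\{a\})\subset Z$.
If $x\in S$ and $0<s\le3\rho$, then $\psi(B_s(x))\subseteq B_{Cs}(a)$, and
H\"older's inequality with the exponent $d/k\ge1$ gives
\begin{equation}\label{morrey}
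s^k\fint_{B_s(x)}\abs{D^k_Kv}
\le\lambda s^k+s^k\Bigl(\fint_{B_s(x)}h^{d/k}\Bigr)^{k/d}
\le\varepsilon+Cs^k\bigl(\varepsilon^{d/k}s^{-d}\bigr)^{k/d}
\le C\varepsilon.
\end{equation}

\emph{The homotopy.}
For $x\in S$ we set $v_r(x)=\fint_{B_r(x)}v$ and $v_0(x)=v(x)$; this is
continuous in $(x,r)\in S\times[0,\rho]$.
By proposition~\ref{oscillation} with $b=u(x)$, and by~\eqref{choice}
and~\eqref{morrey}, for $0<r\le\rho$,
\[
\dist(v_r(x),N)
\le\fint_{B_r(x)}\fint_{B_r(x)}\abs{v(z)-v(y)}\,dz\,dy\le C\varepsilon.
\]
By~\eqref{choice} we also have $\abs{v_\rho(x)-u(x)}\le C\varepsilon$.
The path $(v_r)_{0\le r\le\rho}$, followed by the segment from $v_\rho$ to
$u|_S$, is thus a homotopy from $v|_S$ to $u|_S$ that stays within distance
$C\varepsilon$ of $N$, where $C$ does not depend on $\varepsilon$.
If $\varepsilon$ is small, the nearest point projection onto $N$ turns it
into a homotopy in $N$.

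Now $v|_S$ is homotopic to a constant, since the $d$-dimensional sphere $S$
bounds a disk in $V$, whereas $u|_S$ is the map $f$ under the
identification $z\in S\mapsto z'/\abs{z'}\in\Sset^d$.
\end{proof}

\subsection{Sobolev maps with a prescribed singularity}

To deduce proposition~\ref{main}, we check that singularities of every type
occur in $\dot W^{k,p}(M,N)$ when $d=\floor{kp}$.
This is the only place where the definition of the space matters.
A measurable map $w$ from $M$ to a manifold is \emph{colocally weakly
differentiable} if $F\circ w$ is weakly differentiable for each compactly
supported $C^1$ function $F$ on the target; its derivative $Tw$ is then
determined by the chain rule~\cite{cvsFirst}*{\S 1}.
A map $u$ is \emph{$k$ times colocally weakly differentiable} if
$T^0u=u,Tu,\dotsc,T^{k-1}u$ all have this property~\cite{cvs}*{\S 2.3}.

\begin{lemme}\label{test}
Let $p\in[1,+\infty)$ and $d=\floor{kp}<m$.
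For every $f\in C^\infty(\Sset^d,N)$, some map $u\in\dot W^{k,p}(M,N)$ has
a singularity of type $f$.
\end{lemme}

\begin{proof}
We identify an open subset of the interior of $M$ with $\R^m$, we take
$\chi\in C^\infty_c(\R^m)$ with $\chi(x)=1$ for $\abs x\le2$, and we set
\[
\Phi(x)=\bigl(\chi(x)x_1,\dotsc,\chi(x)x_d,\abs x^2-1\bigr),
\qquad u=f(\Phi/\abs\Phi).
\]
Outside the support of $\chi$ we have $u=f(0,\dotsc,0,1)$, and we extend
$u$ to $M$ by this constant.
Then $u$ is smooth outside the nonempty compact set
\[
\Sigma=\Phi^{-1}(\{0\})=\{x_1=\dotsb=x_d=0,\ \abs x=1\}.
\]
The map $\Phi$ is a submersion at each point of $\Sigma$, so that each such
point is the origin of coordinates $(z',z'')$ with $z'=\Phi$.
In particular, $u$ has a singularity of type $f$.

In these coordinates the partial derivatives of $u$ of order $j$ are
$O(\abs{z'}^{-j})$, with constants depending on $f$.
The components of $D^k_Ku$ are sums of products of such derivatives, of
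total order at most $k$ and with bounded coefficients.
Hence $\abs{D^k_Ku}=O(\abs{z'}^{-k})$, and $\abs{D^k_Ku}\in L^p(M)$ because
$kp<d+1$.

Finally, let $0\le j\le k-1$ and let $F$ be a compactly supported $C^1$
function on the target of the classical derivative $T^ju$.
In charts, $T^ju$ consists of the base point and of the partial derivatives
of $u$ of order at most $j$.
Thus $F\circ T^ju$ is bounded and of class $C^1$ outside $\Sigma$, and its
gradient is $O(\abs{z'}^{-k})$, which is locally integrable since $k\le d$.
Almost every line parallel to a coordinate axis misses $\{z'=0\}$, and
integration by parts on these lines shows that $F\circ T^ju$ is weakly
differentiable, with its classical gradient as weak gradient.
So $u$ is $k$ times colocally weakly differentiable, and its colocal
derivatives are the classical ones.
\end{proof}

\begin{proof}[Proof of proposition~\ref{main}]
Let $d=\floor{kp}$, so that $k\le d<m$, and let $f\in C^\infty(\Sset^d,N)$.
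We take the map $u$ of lemma~\ref{test} and a sequence
$(u_\ell)_{\ell\in\N}$ given by the assumption; it converges to $u$ locally
in measure, since this follows from convergence almost everywhere.
We write $g_\ell=\abs{D^k_Ku_\ell}$.
If $kp\notin\N$, then $d/k<p$ and
\[
\int_M(g_\ell-\lambda)_+^{d/k}\le\lambda^{d/k-p}\int_Mg_\ell^p.
\]
If $kp\in\N$, then $d/k=p$ and, $g$ being the limit of
$(g_\ell)_{\ell\in\N}$ in $L^p(M)$,
\[
\norm{(g_\ell-\lambda)_+}_{L^p(M)}
\le\norm{(g-\lambda)_+}_{L^p(M)}+\norm{g_\ell-g}_{L^p(M)}.
\]
Either inequality implies~\eqref{equi}, so $f$ is homotopic to a constant
by proposition~\ref{obstruction}.
As every continuous map from $\Sset^d$ to $N$ is homotopic to a smooth one,
$\pi_d(N)\simeq\{0\}$.
\end{proof}

%***************************
\end{document}
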